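\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Almost global existence in fKdV]{Almost global existence for the fractional Korteweg--de~Vries equation without localisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solutions of $u_t+uu_x-|D|^\alpha u_x=0$, $-1<\alpha<1$, $\alpha\neq0$, with data of size $\varepsilon$ in $H^N(\R)$ are known to exist for a time $\varepsilon^{-2}$. We prove that for typical such data, and large $N$, the existence time is at least of order $\varepsilon^{-cN}$. For typical Gevrey data it is exponentially long. Here ``typical'' refers to an explicit Fourier--Lebesgue condition, which requires no spatial decay and holds with overwhelming probability for a random modulation of any given datum. On the circle we obtain existence times beyond any power of $1/\varepsilon$ for all small smooth data and almost every $\alpha$.
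\end{abstract}
\maketitle

\section{Introduction}
This paper is about small real solutions of the fractional Korteweg--de~Vries (fKdV) equation
\begin{equation}\label{eq:fKdV}
\partial_tu+u\partial_xu-|D|^\alpha\partial_xu=0,\qquad -1<\alpha<1,\quad\alpha\ne0 .
\end{equation}
Put $D=-\I\partial_x$, $\hat u(\xi)=\frac1{2\pi}\int ue^{-\I x\xi}\diff x$, $\omega(\xi)=\xi|\xi|^\alpha$ and $\gamma=1+\alpha$. The equation then reads
\begin{equation}\label{eq:fourier}
\partial_t\hat u=\I\omega\hat u-\tfrac{\I}{2}\xi\,\hat u*\hat u .
\end{equation}

\subsection{The fKdV family}
The range in \eqref{eq:fKdV} lies between the Burgers--Hilbert equation ($\alpha=-1$) and the Benjamin--Ono equation ($\alpha=1$). The values $\alpha=-\frac12$ and $\alpha=\frac12$ give the dispersion relations of gravity and capillary waves on deep water. Linares, Pilod and Saut \cite{LPS} proposed the family as a test of how much a weak dispersion can do against the Burgers nonlinearity. Solutions are global when $\alpha$ is close enough to $1$ \cite{MPV,MPV2}, whereas for $\alpha<0$ large solutions can form singularities \cite{CCG,HT,SW2}.

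\subsection{Long-time existence}
Data of size $\varepsilon$ give solutions for a time $1/\varepsilon$, and it was asked in \cite{LPS} whether dispersion improves this. Ehrnstr\"om and Wang \cite{EW} obtained the time $1/\varepsilon^2$ in $H^N(\R)$, $N\geq3$, and later treated equations of Whitham type \cite{EW2}. They used one normal-form step \cite{Shatah} inside a modified energy, a method introduced for $\alpha=-1$ in \cite{HITW}.

Our aim is to go beyond every fixed power. There are three obstacles. The higher normal-form steps meet true resonances. Each step loses derivatives. Finally, data that are not localised have no rate of decay.

\subsection{Related works}
For the cubic fKdV equation, small localised data give global solutions \cite{SW}. Without localisation, Ifrim and Tataru use bilinear $L^2$ estimates to prove global existence for defocusing cubic flows on the line \cite{IT1}, and existence up to time $\varepsilon^{-8}$ for focusing ones \cite{IT2}; see \cite{IT3} for quasilinear Schr\"odinger flows. Other results that reach a fixed power of $1/\varepsilon$ are \cite{DIP1,Zheng} for gravity waves and \cite{HIT} for Klein--Gordon equations. Deng, Ionescu and Pusateri \cite{DIP2} treat random gravity waves of large total energy up to time $\varepsilon^{-8/3+}$.

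On the circle, almost global existence for generic parameters is known for capillary--gravity waves \cite{BD,BMM}, where the dispersion is superlinear. The order of dispersion was used as the parameter for a semilinear equation in \cite{BS}. Most small solutions of generalised KdV and Benjamin--Ono equations are treated in \cite{BG}.

To state the results, let $\langle\xi\rangle=1+|\xi|$ and
\[
\|u\|_{H^N}=\|\langle\xi\rangle^N\hat u\|_{L^2},\qquad \|u\|_{Z^N}=\|\langle\xi\rangle^N\hat u\|_{L^N}.
\]
Both norms depend only on $|\hat u|$. In particular they are invariant under translations and under the linear flow.

\begin{theorem}\label{thm:main}
Let $-1<\alpha<1$, $\alpha\neq0$, and $c=|\alpha|/(3\cdot10^5)$. There is $\varepsilon_*=\varepsilon_*(\alpha)>0$ with the following property. Let $\varepsilon\le\varepsilon_*$, let $N$ be an integer with $1/c\le N\le\varepsilon^{-c}$, and suppose that
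\begin{equation}\label{eq:data}
\|u_0\|_{H^N}\le\varepsilon,\qquad \|u_0\|_{Z^N}\le\varepsilon^{3/4}.
\end{equation}
Then \eqref{eq:fKdV} has a unique solution $u\in C([0,T];H^N(\R))$ with $u(0)=u_0$ and
\[
T=\varepsilon^{-cN},\qquad \sup_{0\le t\le T}\|u(t)\|_{H^N}\le6\varepsilon .
\]
\end{theorem}

The theorem covers all small data in $H^N\cap W^{N,1}$. More importantly, the second condition in \eqref{eq:data} typically follows from the first. Fix a real Schwartz function $\vartheta$ with $\int\vartheta=1$ and $\operatorname{supp}\hat\vartheta\subset[-1,1]$, so that $\sum_j\vartheta(x-j)=1$. For real $f$ and independent, uniformly distributed signs $r_j=\pm1$, set
\begin{equation}\label{eq:random}
u_0(x)=f(x)\sum_{j\in\Z}r_j\,\vartheta(x-j).
\end{equation}
This is a version of the physical-space randomisation of Murphy \cite{Murphy}. It does not localise the datum, since $\mathbb E\,u_0(x)^2=\|\vartheta\|_{L^2}^2f(x)^2$.

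\begin{corollary}\label{cor:random}
Let $-1<\alpha<1$, $\alpha\neq0$, and let $u_0$ be given by \eqref{eq:random}. For small $\varepsilon$, each of the following holds with probability at least $1-\exp(-c'\varepsilon^{-1/2})$, where $c'>0$ does not depend on $f$ or $\varepsilon$.
\begin{itemize}
\item[(i)] If $N\ge1/c$ is fixed and $\|f\|_{H^N}\le\varepsilon$, the solution exists and remains $O(\varepsilon)$ in $H^N$ up to time $c'\varepsilon^{-cN}$.
\item[(ii)] If $0<\beta\le1$ is fixed and $\|e^{|\xi|^\beta}\hat f\|_{L^2}\le\varepsilon$, the solution exists and remains smooth up to time $\exp(\varepsilon^{-c\beta/2})$.
\end{itemize}
\end{corollary}

On the circle $\mathbb T$ one can admit all data, at the price of a null set of exponents. The result includes the sublinear range $\alpha<0$.

\begin{theorem}\label{thm:torus}
There is an absolute constant $C$ such that the following holds for almost every $\alpha\in(-1,1)$ and all integers $M\ge1$ and $N\ge CM^3/|\alpha|$. If $\|u_0\|_{H^N(\mathbb T)}\le\varepsilon\le\varepsilon_*(\alpha,M,N)$, then the solution of \eqref{eq:fKdV} exists and remains $O(\varepsilon)$ in $H^N(\mathbb T)$ up to time $\varepsilon^{-M}$.
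\end{theorem}

\begin{remark}
A wave packet with $L^2$-norm $\varepsilon$ and spectral width $\varepsilon^2$ violates \eqref{eq:data}. This is the scale of an envelope soliton. We do not decide whether Theorem~\ref{thm:main} extends to such data, and we do not prove global existence. The value of $c$ has not been optimised, and at low regularity the bound of \cite{EW} is the better one.
\end{remark}

\subsection{Outline}
In {\bf Section~\ref{sec:nf}} we perform $N-1$ normal-form steps at frequencies below a small power of $1/\varepsilon$. Iterated normal forms on the line appear in \cite{KOY}, and we regularise the resonances at scale $1/T$ as in kinetic theory \cite{EY}. The main point is Lemma~\ref{lemma:key}, which gives a singular weight that reproduces itself from one step to the next with only a logarithmic loss in $T$. It follows that the low frequencies of the solution are an absolutely convergent superposition of free waves.

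The high frequencies are out of reach of this expansion. In {\bf Section~\ref{sec:energy}} we give them a modified energy with one correction, in the spirit of \cite{HITW,EW}, and with a weight built from those free waves. The weight combines the ideas of Doi's escape function \cite{Doi} and of the interaction Morawetz functionals in \cite{IT1,IT3}. In {\bf Section~\ref{sec:estimates}} we show that its derivative has a sign and absorbs all quartic terms.

Theorem~\ref{thm:main} and its corollary are proved in {\bf Section~\ref{sec:final}}. {\bf Section~\ref{sec:torus}}, which is independent of the others, contains the proof of Theorem~\ref{thm:torus}.

We use the classical local theory \cite{Saut,ABFS} in the following form. On $\R$ and $\mathbb T$, equation \eqref{eq:fKdV} is locally well-posed in $H^N$ for $N\geq3$, and a solution keeps its Sobolev regularity as long as its $H^3$-norm is bounded.

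\section{The normal-form transformation}\label{sec:nf}
In Sections~\ref{sec:nf}--\ref{sec:estimates}, implicit constants depend only on $\alpha$, and $\varepsilon$ is small in terms of $\alpha$. We set
\[
R=\varepsilon^{-1/100},\qquad L=R^{1/3},\qquad \Lambda=L^{|\alpha|/10},\qquad T=\Lambda^{N/100}=\varepsilon^{-cN}.
\]
The restrictions on $N$ give
\begin{equation}\label{eq:parameters}
N^{100}\le\Lambda,\qquad \log T\le\Lambda,\qquad R^{100}\le T,\qquad 4^N\le T.
\end{equation}
Let
\[
v=\mathbf 1_{|\xi|\le R}\,\hat u,\qquad g=e^{-\I t\omega}v,\qquad m(\xi)=\min(\langle\xi\rangle,L^2)^N,
\]
and note that $m(\xi+\xi')\le m(\xi)m(\xi')$. We assume that $u\in C([0,T'];H^\infty)$, with $T'\le T$, is a solution satisfying \eqref{eq:data} and
\begin{equation}\label{eq:bootstrap}
\|u(t)\|_{H^N}\le10\varepsilon,\qquad\|mv(t)\|_{L^N}\le2\varepsilon^{3/4},\qquad0\le t\le T'.
\end{equation}

When a frequency $\zeta$ splits into two, the change in phase is stationary at the equal splitting, where it has the value
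\[
\Delta_*(\zeta)=2\omega(\zeta/2)-\omega(\zeta)=(2^{-\alpha}-1)\omega(\zeta).
\]
Since $\alpha\neq0$, we have $|\Delta_*(\zeta)|\eqsim|\zeta|^\gamma$. The resulting singularity is described by
\[
w(\tau,\zeta)=\frac{|\zeta|^{\gamma/2}}{[\tau+\Delta_*(\zeta)]^{1/2}},\qquad\text{where }[\tau]=|\tau|+T^{-1}.
\]

\begin{proposition}\label{prop:nf}
For all $\lambda\in\R$ and $0\le t\le T'$,
\[
\Big\|\frac{m(\xi)}{1+w(-\lambda,\xi)}\int_0^te^{-\I\lambda s}\partial_sg(s,\xi)\diff s\Big\|_{L^N_\xi}\lesssim\varepsilon^{4/3}.
\]
\end{proposition}

The proof rests on a one-dimensional integral estimate.

\begin{lemma}\label{lemma:key}
Let $0<|\zeta|\le R$ and $\tau_0,\nu\in\R$, and put $\tau(\sigma)=\tau_0+\omega(\sigma)+\omega(\zeta-\sigma)-\omega(\zeta)$. Then
\[
\int_{-R}^R\frac{1+w(\tau(\sigma),\nu)+w(\tau(\sigma),\sigma)}{[\tau(\sigma)]}\,|\zeta|\diff\sigma\lesssim R^2\log T\,\big(1+w(\tau_0,\zeta)\big).
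\]
\end{lemma}

\begin{proof}
Let $\tilde\tau(\sigma)=\tau(\sigma)+\Delta_*(\sigma)$. Then
\[
\tau'=\gamma\big(|\sigma|^\alpha-|\zeta-\sigma|^\alpha\big),\qquad\tilde\tau'=\gamma\big(|\sigma/2|^\alpha-|\zeta-\sigma|^\alpha\big).
\]
Let $G$ be either $\tau$ or $\tilde\tau$. Its critical set $Z$ is $\{\zeta/2\}$ or $\{2\zeta/3,2\zeta\}$, respectively. All these critical points are nondegenerate, and $G$ is monotone on each component of $\R\setminus Z$. At $\sigma=0$ and $\sigma=\zeta$ the function $|G'|$ has a positive or infinite limit. By homogeneity and the behaviour at infinity,
\[
|G'(\sigma)|\gtrsim|\zeta|\,(|\zeta|+|\sigma|)^{\alpha-1}\min\big(1,\operatorname{dist}(\sigma,Z)/|\zeta|\big).
\]
If $\sigma_0\in Z$ and $|\sigma-\sigma_0|\le|\zeta|/4$, then $|G(\sigma)-G(\sigma_0)|\lesssim|\zeta|^{\gamma-2}|\sigma-\sigma_0|^2$. Hence, for $|\sigma|\le R$,
\begin{equation}\label{eq:jacobian}
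\frac{|\zeta|}{|G'(\sigma)|}\lesssim R^2\Big(1+\mathbf 1_{|\zeta|/4\le|\sigma|\le3|\zeta|}\sum_{\sigma_0\in Z}\frac{|\zeta|^{\gamma/2}}{|G(\sigma)-G(\sigma_0)|^{1/2}}\Big).
\end{equation}
The values of $G$ lie in an interval $J$ of length $O(R^2)$. By rearrangement, uniformly in $\tau_1$ and $\tau_2$,
\begin{equation}\label{eq:log}
\int_J|\tau-\tau_1|^{-1/2}[\tau-\tau_2]^{-1/2}\diff\tau\lesssim\log T.
\end{equation}

Consider first the terms $1+w(\tau,\nu)$. Put $\tau_1=\tau(\zeta/2)=\tau_0+\Delta_*(\zeta)$ and $\tau_2=-\Delta_*(\nu)$. From $|\nu|^\gamma\lesssim[\tau]+[\tau-\tau_2]$ and $[\tau_1]\le[\tau]+|\tau-\tau_1|$ we get
\[
w(\tau,\nu)\lesssim1+\frac{[\tau]^{1/2}}{[\tau-\tau_2]^{1/2}},\qquad
\frac{|\zeta|^{\gamma/2}}{|\tau-\tau_1|^{1/2}}\le w(\tau_0,\zeta)\Big(1+\frac{[\tau]^{1/2}}{|\tau-\tau_1|^{1/2}}\Big).
\]
Taking $\tau$ as the variable of integration and using \eqref{eq:jacobian}, we bound the contribution of these terms by a constant times
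\[
R^2\big(1+w(\tau_0,\zeta)\big)\int_J\big([\tau]^{-1/2}+[\tau-\tau_2]^{-1/2}\big)\big([\tau]^{-1/2}+|\tau-\tau_1|^{-1/2}\big)\diff\tau .
\]
Now \eqref{eq:log} applies.

It remains to treat $w(\tau,\sigma)=|\sigma|^{\gamma/2}[\tilde\tau]^{-1/2}$. We have $|\sigma|^\gamma\lesssim[\tau]+[\tilde\tau]$. Where $[\tilde\tau]\ge[\tau]$ this gives $w(\tau,\sigma)\lesssim1$, a case already covered. Elsewhere it gives
\[
\frac{w(\tau,\sigma)}{[\tau]}\lesssim[\tau]^{-1/2}[\tilde\tau]^{-1/2}\lesssim\min\big([\tilde\tau]^{-1},\ |\sigma|^{-\gamma/2}[\tilde\tau]^{-1/2}\big).
\]
Take $\tilde\tau$ as the variable of integration. We use the first bound with the term $1$ in \eqref{eq:jacobian}, and the second with the singular terms, on whose support $|\sigma|\eqsim|\zeta|$. By \eqref{eq:log} the result is $O(R^2\log T)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nf}]
By \eqref{eq:fourier},
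\[
\partial_tv=\I\omega v-\tfrac\I2\xi\mathbf 1_{|\xi|\le R}\,v*v+\mathfrak e,\qquad |\mathfrak e|\le R\,\mathbf 1_{|\xi|\le R}\|\hat u-v\|_{L^2}\|\hat u\|_{L^2}.
\]
Thus $\|m\mathfrak e\|_{L^N}\lesssim L^{2N}R^{2-N}\varepsilon^2\le T^{-2}\varepsilon^2$.

For a bounded kernel $k$ supported in $[-R,R]^n$, define
\[
I_n[k](s,\xi)=e^{-\I s(\omega(\xi)+\lambda)}\int_{\xi_1+\dots+\xi_n=\xi}k\prod_{j=1}^nv(s,\xi_j)\diff\xi_1\cdots\diff\xi_{n-1},
\]
and put $\Phi_n=\sum_j\omega(\xi_j)-\omega(\xi)-\lambda$. Then
\[
\partial_sI_n[k]=I_n[\I\Phi_nk]+I_{n+1}[\mathcal Dk]+J_n[k].
\]
Here $J_n[k]$ is the sum of the $n$ terms in which one factor $v$ is replaced by $\mathfrak e$, and
\[
\mathcal Dk=-\frac\I2\,\mathbf 1_{[-R,R]^{n+1}}\sum_{j=1}^n(\xi_j+\xi_{j+1})\,k(\xi_1,\dots,\xi_j+\xi_{j+1},\dots,\xi_{n+1}).
\]
Choose
\[
k_1=\mathbf 1_{[-R,R]},\qquad k_{n+1}=-\frac{\mathcal Dk_n}{\I\Phi_{n+1}+T^{-1}} .
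\]
Since $e^{-\I\lambda s}\partial_sg=I_2[\mathcal Dk_1]+J_1[k_1]$, telescoping gives
\begin{equation}\label{eq:telescope}
e^{-\I\lambda s}\partial_sg=-(\partial_s+T^{-1})\sum_{n=2}^NI_n[k_n]+I_{N+1}[\mathcal Dk_N]+\sum_{n=1}^NJ_n[k_n].
\end{equation}

Fix $\xi$, write $\|\cdot\|_p$ for the $L^p$-norm on the hyperplane $\sum\xi_j=\xi$, and let
\[
W_n=1+\sum_{j=1}^nw(\Phi_n,\xi_j).
\]
In particular $W_1=1+w(-\lambda,\xi)$. In the $j$th term of $\mathcal Dk_n$ put $\zeta=\xi_j+\xi_{j+1}$ and $\sigma=\xi_j$. Then $\Phi_{n+1}$ is the function $\tau(\sigma)$ of Lemma~\ref{lemma:key}, with $\tau_0$ the value of $\Phi_n$ at the argument of $k_n$. We integrate first in $\sigma$. The lemma covers every term of $W_{n+1}$; for the term $w(\Phi_{n+1},\zeta-\sigma)$ one uses the symmetry $\sigma\mapsto\zeta-\sigma$. For $n\le N$ this yields
\[
\|k_{n+1}W_{n+1}\|_1\le Cn^2R^2\log T\,\|k_nW_n\|_1\le R^3\|k_nW_n\|_1 .
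\]
Hence $\|k_n\|_1\le R^{3(n-1)}W_1$. Also $\|k_n\|_\infty\le(R^3T)^{n-1}$. Let $N'=N/(N-1)$. Since $T^{1/N}\le R$, interpolation gives
\[
\|k_n\|_{N'}\le R^{4(n-1)}W_1,\qquad\|\mathcal Dk_N\|_{N'}\le NR^2\|k_N\|_{N'}\le R^{4N}W_1 .
\]

By H\"older's inequality and the submultiplicativity of $m$,
\[
m(\xi)\,|I_n[k](s,\xi)|\le\|k\|_{N'}\Big(\big(|mv|^N\big)^{*n}(\xi)\Big)^{1/N},
\]
and the $L^N_\xi$-norm of the last factor is $\|mv\|_{L^N}^n$. As $2R^4\varepsilon^{3/4}\le\varepsilon^{2/3}$, the norms of $I_n[k_n]$, $I_{N+1}[\mathcal Dk_N]$ and $J_n[k_n]$ in $L^N_\xi$ with the weight $m/W_1$ are at most
\[
\varepsilon^{2n/3},\qquad\varepsilon^{2(N+1)/3}\qquad\text{and}\qquad Cn\,\varepsilon^{2(n-1)/3}\,T^{-2}\varepsilon^2 .
\]
Integrating \eqref{eq:telescope} over $[0,t]$, with $t\le T=\varepsilon^{-cN}$, completes the proof.
\end{proof}

\begin{corollary}\label{cor:low}
For $0\le t\le T'$,
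\begin{equation}\label{eq:low}
\|mv(t)\|_{L^N}\le\tfrac32\varepsilon^{3/4},\qquad\|m\hat u(t)\|_{L^2}\le2\varepsilon .
\end{equation}
Moreover, there are functions $F_\lambda\in L^2$ such that, for $|\xi|\le2\Lambda$ and $0\le t\le T'$,
\begin{equation}\label{eq:superposition}
\hat u(t,\xi)=\int_\R e^{\I t(\lambda+\omega(\xi))}F_\lambda(\xi)\diff\lambda,\qquad S:=\int_\R\|F_\lambda\|_{L^2}\diff\lambda\lesssim\Lambda\varepsilon .
\end{equation}
\end{corollary}

\begin{proof}
Since $w(0,\xi)\lesssim1$, the case $\lambda=0$ of the proposition bounds $m(g(t)-g(0))$ by $C\varepsilon^{4/3}$ in $L^N$, and hence by $CR\varepsilon^{4/3}$ in $L^2$. Together with $\|m(\hat u-v)\|_{L^2}\le10L^{-N}\varepsilon$, this proves \eqref{eq:low}.

Now restrict $g$ and all norms to $|\xi|\le2\Lambda$. There $|\xi|^\gamma\lesssim\Lambda|\Delta_*'(\xi)|$, so $\|w(-\lambda,\cdot)\|_{L^2}^2\lesssim\Lambda\log T$. Also $w\lesssim\Lambda T^{1/2}$. Therefore $1+w(-\lambda,\cdot)$ has norm $O(\Lambda T^{1/N})$ in $L^p$, where $\frac1p=\frac12-\frac1N$. The proposition and H\"older's inequality give
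\begin{equation}\label{eq:oscillation}
\sup_\lambda\Big\|\int_0^{T'}e^{-\I\lambda s}\partial_sg\diff s\Big\|_{L^2}\lesssim\Lambda^2\varepsilon^{4/3}\le\varepsilon .
\end{equation}
Extend $g$ by $e^{t/T}g(0)$ for $t<0$ and by $e^{(T'-t)/T}g(T')$ for $t>T'$, and let $F_\lambda=\frac1{2\pi}\int e^{-\I\lambda t}g\diff t$. By \eqref{eq:oscillation} we have $\|F_\lambda\|_{L^2}\lesssim\varepsilon\min(T,|\lambda|^{-1})$. Since $\|\partial_tg\|_{L^2_{t,\xi}}\lesssim T^{1/2}\varepsilon$, Plancherel's theorem and the Cauchy--Schwarz inequality give $\int_{|\lambda|>T}\|F_\lambda\|_{L^2}\diff\lambda\lesssim\varepsilon$. Thus $S\lesssim\varepsilon\log T$.
\end{proof}

\section{The modified energy}\label{sec:energy}
Let $0\le\chi\le1$ be smooth and even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $\psi_\mu(\xi)=\chi(\xi/\mu)-\chi(2\xi/\mu)$. The index $\mu$ runs over the powers of $2$ in $[T^{-20},\Lambda]$, of which there are $O(\Lambda)$. We split the solution as
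\[
u=b+h,\qquad b=\Pi u=\sum_\mu b_\mu,\qquad b_\mu=\psi_\mu(D)u,\qquad\Pi=\sum_\mu\psi_\mu(D).
\]
The spectrum of $h$ lies in $\{|\xi|\le2T^{-20}\}\cup\{|\xi|\ge\Lambda/2\}$, and $\Lambda^{-N}=T^{-100}$. Hence
\begin{equation}\label{eq:h}
\|\langle\xi\rangle\hat h\|_{L^1}\lesssim\varepsilon T^{-10}.
\end{equation}
From now on $\|\cdot\|$ is the norm of $L^2_x$. Let $K_\mu(x)=\mu/(\pi(1+\mu^2x^2))$ be the Poisson kernel. We first construct a bounded function whose derivative along high-frequency rays dominates $b^2$.

\begin{lemma}\label{lemma:weight}
There are real functions $\varphi$ and $\rho\ge0$ on $[0,T']\times\R$, smooth in $x$ and $C^1$ in $t$, such that $|\varphi|+\rho\lesssim\Lambda^5\varepsilon^2$,
\begin{equation}\label{eq:rho}
K_{\mu'}*b_\mu^2\lesssim\Lambda\rho,\qquad|\rho_x|\le\rho,\qquad\rho(t,x)\le2\langle x-x'\rangle^2\rho(t,x')
\end{equation}
for all $\mu,\mu'$, and
\begin{equation}\label{eq:phi}
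\begin{aligned}
\varphi_x&=\rho,&|\varphi_t|&\lesssim\Lambda^3\rho&&\text{if }\alpha>0,\\
\varphi_t&=-\rho,&|\varphi_x|&\lesssim\Lambda^3\rho&&\text{if }\alpha<0.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Let $K=\sum_{\mu\le1}K_\mu$. Then $K_\mu\le\Lambda K$ for all $\mu$, and $K\lesssim1$, $\|K\|_{L^1}\lesssim\Lambda$. Since $K_\mu*K_{\mu'}\le2K_{\min(\mu,\mu')}$, we have $K*K\lesssim\Lambda K$. Finally, $|K'|\le K$ and $K(x)\le2\langle x-x'\rangle^2K(x')$.

Let $U=U_{\mu,\lambda}$ be the free wave with $\hat U=e^{\I t\omega}\mathbf 1_{\xi>0}\psi_\mu F_\lambda$, and put
\[
B_\sigma=\iint\sigma(\xi,\xi')\hat U(\xi)\overline{\hat U(\xi')}e^{\I x(\xi-\xi')}\diff\xi\diff\xi',\qquad V(\xi,\xi')=\frac{\omega(\xi)-\omega(\xi')}{\xi-\xi'} .
\]
Then $B_1=|U|^2$ and $\partial_tB_\sigma=\partial_xB_{\sigma V}$. On $(0,\infty)^2$ the function $V$ is smooth, positive, symmetric and homogeneous of degree $\alpha$. Take $\sigma=V$ if $\alpha>0$ and $\sigma=1/V$ if $\alpha<0$. After a smooth cut-off to $\xi,\xi'\eqsim\mu$, the kernel of $\sigma$ is bounded by $C\mu^{|\alpha|}K_\mu\otimes K_\mu$. Hence $|B_\sigma|\lesssim\Lambda K_\mu*|U|^2$. Define
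\[
\varphi_{\mu,\lambda}=\int_{-\infty}^xB_1\quad(\alpha>0),\qquad\varphi_{\mu,\lambda}=-\int_{-\infty}^xB_{1/V}\quad(\alpha<0).
\]
The pair $(\partial_x,\partial_t)\varphi_{\mu,\lambda}$ equals $(|U|^2,B_\sigma)$ in the first case and $(-B_\sigma,-|U|^2)$ in the second. In both cases $|\varphi_{\mu,\lambda}|\lesssim\Lambda\|F_\lambda\|_{L^2}^2$. Now set
\[
(\rho,\varphi)=S\,K*\sum_\mu\int_{F_\lambda\neq0}\big(|U_{\mu,\lambda}|^2,\varphi_{\mu,\lambda}\big)\frac{\diff\lambda}{\|F_\lambda\|_{L^2}} .
\]
By \eqref{eq:superposition}, $b_\mu=2\operatorname{Re}\int e^{\I\lambda t}U_{\mu,\lambda}\diff\lambda$. The Cauchy--Schwarz inequality therefore gives $K*b_\mu^2\le4\rho$. All the assertions now follow from the properties of $K$ and from $S\lesssim\Lambda\varepsilon$.
\end{proof}

We write $\theta=\sqrt\rho$. Either $\theta>0$ everywhere, or $\rho$, $\varphi$ and $b$ all vanish. In the latter case every term below that is estimated by means of $\theta$ vanishes too, so we may assume $\theta>0$.

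We shall use the pseudo-products
\[
P_\sigma(f_1,z)=\iint\sigma(\xi,l)\hat f_1(l)\hat z(\xi)e^{\I x(\xi+l)}\diff l\diff\xi,
\]
and their analogues $P_\sigma(f_1,f_2,z)$ with symbols $\sigma(\xi,l,k)$. Write $\sigma\in\mathcal S(A)$ if $\sigma$ vanishes for $|\xi|\le L/2$ and
\[
|\partial_\xi^i\partial_l^j\partial_k^{j'}\sigma|\lesssim A|\xi|^{-i}|l|^{-j}|k|^{-j'}\qquad\text{for }0<|l|,|k|\le3\Lambda,\quad i+j+j'\le12 .
\]

\begin{lemma}\label{lemma:products}
For symbols $\sigma\in\mathcal S(1)$ with the appropriate number of variables,
\[
\|P_\sigma(b,z)\|+\|\theta^{-1}P_\sigma(b,b,z)\|+\|\theta^{-1}P_\sigma(\Pi(b^2),z)\|\lesssim\Lambda^4\|\theta z\|.
\]
\end{lemma}

\begin{proof}
Suppose first that $\sigma_0(\xi)$ vanishes for $|\xi|\le1$ and that $|\sigma_0^{(i)}|\le|\xi|^{-i}$ for $i\le4$. Away from the origin its kernel is $O(|x|^{-1}\langle x\rangle^{-3})$. By \eqref{eq:rho}, $|\theta(x)/\theta(x')-1|\lesssim|x-x'|$. So $\theta\sigma_0(D)\theta^{-1}-\sigma_0(D)$ has a kernel of size $O(\langle x-x'\rangle^{-3})$, and
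\begin{equation}\label{eq:weighted}
\|\theta\sigma_0(D)z\|\lesssim\|\theta z\|.
\end{equation}

Now cut $\sigma$ off smoothly to $\frac14\le|l|/\mu,\,|k|/\mu'\le3$, without changing it on the spectra of $b_\mu$ and $b_{\mu'}$. Expanding in a Fourier series in $(l/\mu,k/\mu')\in[-\pi,\pi]^2$ gives
\[
P_\sigma(b_\mu,b_{\mu'},z)=\sum_{j\in\Z^2}\langle j\rangle^{-8}\,b_\mu(x+j_1/\mu)\,b_{\mu'}(x+j_2/\mu')\,\sigma_j(D)z,
\]
where the $\sigma_j$ satisfy \eqref{eq:weighted} uniformly. By frequency localisation and \eqref{eq:rho},
\[
|b_\mu(x+j_1/\mu)|\lesssim\langle j_1\rangle^2(K_\mu*|b_\mu|)(x)\lesssim\langle j_1\rangle^2\Lambda^{1/2}\theta(x).
\]
Summing over $j$, $\mu$ and $\mu'$ proves the second bound. The other two follow from the same expansion in one variable. For the third one uses
\[
|\psi_\mu(D)(b^2)(x+j/\mu)|\lesssim\langle j\rangle^2(K_\mu*b^2)(x)\lesssim\langle j\rangle^2\Lambda^3\rho(x).\qedhere
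\]
\end{proof}

We measure the high frequencies by
\[
z=a(D)u,\qquad a(\xi)=\xi^{2N}(L^3+\xi^2)^{-N/2}.
\]
We have $a\le|\xi|^N$ and $|a^{(j)}|\lesssim_jN^j|\xi|^{-j}a$. By \eqref{eq:parameters},
\begin{equation}\label{eq:a}
\langle\xi\rangle^N\le m(\xi)+2a(\xi)\quad\text{for all }\xi,\qquad a(\xi)\le T^{-100}|\xi|^N\quad\text{for }|\xi|\le4L.
\end{equation}
For $0<|l|\le3\Lambda$ define
\begin{align*}
s(\xi,l)&=\big(1-\chi(\xi/L)\big)\Big(\frac{(\xi+l)a(\xi+l)-\xi a(\xi)}{l\,a(\xi)}-\frac12\Big),\\
d(\xi,l)&=\frac{\omega(l)+\omega(\xi)-\omega(\xi+l)}{l}=|l|^\alpha-\int_0^1\omega'(\xi+rl)\diff r,\qquad q=\frac sd,
\end{align*}
with $q=0$ for $|\xi|\le L$. Since $N\Lambda\le L$, the values $a(\xi+rl)$ and $a(\xi)$ are comparable on the support of $s$. Writing the difference quotient as an integral and using $N^{100}\le\Lambda$, we find $s\in\mathcal S(\Lambda)$.

On the same support $|d|\eqsim\max(|l|^\alpha,|\xi|^\alpha)\gtrsim\Lambda^{-1}$, because $L^{|\alpha|}=\Lambda^{10}$. Each derivative of $d$ costs at most a factor $C|\xi|^{-1}$ or $C|l|^{-1}$. Thus $q\in\mathcal S(\Lambda^2)$, and the same bounds hold for derivatives of order $13$. Both $s$ and $q$ are real, and even under $(\xi,l)\mapsto-(\xi,l)$.

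The modified energy is
\begin{equation}\label{eq:E}
E(t)=\int\Theta\,y^2\diff x,\qquad y=z+P_q(b,z),\qquad\Theta=1+\Lambda^9\varphi .
\end{equation}
The function $y$ is real. The operator $P_q(b,\cdot)$ has norm $O(\Lambda^2\|\hat b\|_{L^1})=O(\Lambda^2\varepsilon)$ on $L^2$. By Lemma~\ref{lemma:products}, $\|\theta P_q(b,z)\|\lesssim\Lambda^6\|\theta\|_{L^\infty}\|\theta z\|$. With Lemma~\ref{lemma:weight} this gives
\begin{equation}\label{eq:equivalence}
E=\big(1+O(\varepsilon^{1/2})\big)\|z\|^2,\qquad\|\theta y\|\eqsim\|\theta z\|.
\end{equation}

\section{The energy estimates}\label{sec:estimates}
The aim of this section is the following bound.

\begin{proposition}\label{prop:energy}
On $[0,T']$ one has $\dfrac{\mathrm dE}{\mathrm dt}\le C\varepsilon^2T^{-3}$.
\end{proposition}

We call a function \emph{negligible} if its $L^2$-norm is $O(\varepsilon T^{-3})$, and write $\equiv$ for equality up to negligible terms.

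\subsection{Reduction to quartic terms}
For a function $f_1$ let $X_{f_1}=f_1\partial_x+\frac12(\partial_xf_1)$.

\begin{lemma}\label{lemma:y}
We have $(\partial_t-\I\omega(D)+X_u)y\equiv\mathcal R$, where $\|\theta^{-1}\mathcal R\|\lesssim\Lambda^8\|\theta z\|$.
\end{lemma}

\begin{proof}
Apply $a(D)\partial_x$ to each term of $\frac12u^2=bu-\frac12b^2+\frac12h^2$. The contribution of $b^2$ is negligible by \eqref{eq:a}. For that of $h^2$, we use
\[
|(a(\xi+l)-a(\xi))\xi|\lesssim N2^N|l||\xi|\big(\langle\xi\rangle^{N-1}+\langle l\rangle^{N-1}\big).
\]
Together with \eqref{eq:h} and \eqref{eq:a}, this gives $a(D)(hh_x)\equiv h\partial_xa(D)h\equiv X_hz$. By the definition of $s$, and by \eqref{eq:a} for the frequencies $|\xi|\le2L$,
\[
a(D)\partial_x(bu)\equiv X_bz+P_{\I ls}(b,z).
\]
Altogether,
\begin{equation}\label{eq:z}
(\partial_t-\I\omega(D)+X_u)z\equiv-P_{\I ls}(b,z).
\end{equation}

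The symbol $q$ was chosen so that
\begin{multline*}
(\partial_t-\I\omega(D))P_q(b,z)\\=P_{\I ls}(b,z)-\tfrac12P_q\big(\partial_x\Pi(u^2),z\big)+P_q\big(b,(\partial_t-\I\omega(D))z\big).
\end{multline*}
By \eqref{eq:h} we may replace $u^2$ by $b^2$ here. Combining this with \eqref{eq:z}, we obtain
\begin{multline*}
(\partial_t-\I\omega(D)+X_u)y\\\equiv-\tfrac12P_{\I lq}(\Pi(b^2),z)-P_q\big(b,P_{\I ls}(b,z)\big)+[X_u,P_q(b,\cdot)]z .
\end{multline*}
The first term on the right has its symbol in $\mathcal S(\Lambda^3)$. The second is trilinear in $(b,b,z)$, with symbol $-\I k\,s(\xi,k)q(\xi+k,l)\in\mathcal S(\Lambda^4)$. The commutator equals $P_r(b,u,z)$, where
\[
r(\xi,l,k)=\I l\,q(\xi,l)-\I(\xi+\tfrac k2)\big(q(\xi+k,l)-q(\xi,l)\big).
\]
For all $k\in\R$ we have $|r|\lesssim\Lambda^2(|l|+|k|)$. This follows from the mean value theorem if $|k|\le|\xi|/2$, and is immediate otherwise. So $P_r(b,h,z)$ is negligible by \eqref{eq:h}. For $|k|\le3\Lambda$, writing the difference as an integral of $\partial_\xi q$ shows that $r\in\mathcal S(\Lambda^3)$. Lemma~\ref{lemma:products} now bounds the three remaining terms.
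\end{proof}

\subsection{The dispersive commutator}

\begin{lemma}\label{lemma:commutator}
There is $c_0=c_0(\alpha)>0$ such that
\[
2\int\Theta y\,\I\omega(D)y\diff x\le C\varepsilon^2T^{-3}+\Lambda^9\|\theta y\|^2\cdot
\begin{cases}-c_0L^\alpha,&\alpha>0,\\ C\Lambda^3L^\alpha,&\alpha<0.\end{cases}
\]
\end{lemma}

\begin{proof}
Choose a smooth odd function $\omega_1$ with $\omega_1'>0$ that agrees with $\omega$ for $|\xi|\ge1$, and put $\tilde\omega(\xi)=L^\gamma\omega_1(\xi/L)$. The values of $\hat y$ on $|\xi|\le L$ involve only those of $\hat z$ on $|\xi|\le2L$. Hence $\omega(D)y\equiv\tilde\omega(D)y$ by \eqref{eq:a}, and it suffices to bound $([\Theta,\I\tilde\omega(D)]y,y)_{L^2}$.

Let $\kappa$ be the convolution kernel of $\tilde\omega'(D)$. Since $[x,\I\tilde\omega(D)]=-\tilde\omega'(D)$, the commutator has the kernel
\[
-\Lambda^9\,\Psi(x,x')\,\kappa(x-x'),\qquad\Psi(x,x')=\frac{\varphi(x)-\varphi(x')}{x-x'} .
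\]
By \eqref{eq:rho}, $\rho\le2\langle x-x'\rangle^2\theta(x)\theta(x')$ on the segment between $x$ and $x'$. Recall also that a smooth symbol of negative order has an integrable kernel with finite moments of all orders.

Let $\alpha<0$. Then $\omega_1'$ has negative order, so $\int\langle x\rangle^2|\kappa|\diff x\lesssim L^\alpha$ by scaling. By \eqref{eq:phi}, $|\Psi|\lesssim\Lambda^3\langle x-x'\rangle^2\theta(x)\theta(x')$. Young's inequality gives the claim.

Let $\alpha>0$. Both $\Psi(x,x')$ and $\theta(x)\theta(x')$ lie between the extreme values of $\rho$ on the segment. Since $|\rho_x|\le\rho$,
\[
|\Psi(x,x')-\theta(x)\theta(x')|\lesssim|x-x'|\langle x-x'\rangle^2\theta(x)\theta(x').
\]
Now $\omega_1''$ has negative order, so $\int\langle x\rangle^2|x\kappa|\diff x\lesssim L^{\alpha-1}$. Therefore
\[
([\Theta,\I\tilde\omega(D)]y,y)_{L^2}\le-\Lambda^9(\tilde\omega'(D)(\theta y),\theta y)_{L^2}+C\Lambda^9L^{\alpha-1}\|\theta y\|^2 .
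\]
The claim follows because $\tilde\omega'\gtrsim L^\alpha$ everywhere.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:energy}]
Integration by parts gives $-2\int\Theta yX_uy=\int u\Theta_xy^2$. By Lemma~\ref{lemma:y} and \eqref{eq:equivalence},
\[
\frac{\mathrm dE}{\mathrm dt}\le\Lambda^9\int(\varphi_t+u\varphi_x)y^2\diff x+2\int\Theta y\,\I\omega(D)y\diff x+C\Lambda^8\|\theta y\|^2+C\varepsilon^2T^{-3}.
\]
Insert \eqref{eq:phi} and Lemma~\ref{lemma:commutator}, and recall that $L^{|\alpha|}=\Lambda^{10}$ and $|u|\lesssim\varepsilon$. The total coefficient of $\Lambda^9\|\theta y\|^2$ is at most
\[
-c_0\Lambda^{10}+C\Lambda^3\quad\text{if }\alpha>0,\qquad-1+C\Lambda^3(\varepsilon+\Lambda^{-10})+C\Lambda^{-1}\quad\text{if }\alpha<0 .
\]
Both numbers are negative for small $\varepsilon$.
\end{proof}

\section{Proof of the main result}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
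Suppose first that $u_0\in H^\infty$, and that \eqref{eq:bootstrap} holds on $[0,T']$ with $T'\le T$. Proposition~\ref{prop:energy} and \eqref{eq:equivalence} give $\|a\hat u(t)\|_{L^2}\le2\varepsilon$. By \eqref{eq:low} and \eqref{eq:a},
\[
\|u(t)\|_{H^N}\le6\varepsilon,\qquad\|mv(t)\|_{L^N}\le\tfrac32\varepsilon^{3/4},
\]
which improves \eqref{eq:bootstrap}. Both quantities are continuous in $t$, the second because $\partial_tg$ is bounded with compact support in $\xi$. By continuity and the local theory, the solution exists and obeys these bounds on $[0,T]$.

For general $u_0$, the data $\mathbf 1_{|D|\le n}u_0$ lie in $H^\infty$, satisfy \eqref{eq:data} and converge to $u_0$ in $H^N$. Continuous dependence transfers the bound $6\varepsilon$ to $u$ for as long as it exists in $[0,T]$. Hence it exists on the whole interval.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:random}]
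Let $\mathsf M(\xi)$ be $\langle\xi\rangle^N$ in case (i) and $e^{|\xi|^\beta}$ in case (ii). Constants may now depend on $\mathsf M$. In both cases $\mathsf M(\xi)\lesssim\mathsf M(\xi-l)$ for $|l|\le1$.

The sum in \eqref{eq:random} is uniformly bounded and has its spectrum in $[-1,1]$. Splitting $\hat f$ into unit intervals, we see that $\|\mathsf M\hat u_0\|_{L^2}\lesssim\varepsilon$ for every choice of signs.

Next, $\hat u_0=\sum_jr_jf_j$ with $f_j(\xi)=\int e^{-\I jl}\hat\vartheta(l)\hat f(\xi-l)\diff l$. By Parseval's identity,
\[
\sum_j|f_j(\xi)|^2=2\pi\int|\hat\vartheta(l)\hat f(\xi-l)|^2\diff l .
\]
So $\mathsf M(\sum|f_j|^2)^{1/2}$ is $O(\varepsilon)$ in $L^2\cap L^\infty$. For $n\ge N\geq2$, the inequalities of Minkowski and Khintchine give
\[
\big(\mathbb E\|\mathsf M\hat u_0\|_{L^N}^n\big)^{1/n}\le C\sqrt n\,\varepsilon .
\]
Take $n=(eC)^{-2}\varepsilon^{-1/2}$. Provided that $N\le n$, Markov's inequality shows that $\|\mathsf M\hat u_0\|_{L^N}\le\varepsilon^{3/4}$ with probability at least $1-e^{-n}$. Part (i) follows from Theorem~\ref{thm:main}, with $\varepsilon$ replaced by a constant multiple.

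For (ii) take $N=\lfloor\varepsilon^{-c\beta/2}\rfloor$ and $A=(N/\beta)^{1/\beta}\lesssim\varepsilon^{-c/2}$. Since $\log(1+r)\le r^\beta/\beta$, we have $\langle\xi/A\rangle^N\le\mathsf M(\xi)$. The function $A^{-\alpha}u(A^{-\gamma}t,x/A)$ solves \eqref{eq:fKdV}. On the event above, its datum has $H^N$-norm $O(A^2\varepsilon)$ and $Z^N$-norm at most $A^2\varepsilon^{3/4}$. Theorem~\ref{thm:main} therefore applies with $\varepsilon^{4/5}$ in place of $\varepsilon$. So $u$ exists up to the time $A^{-\gamma}\varepsilon^{-4cN/5}$, which exceeds $\exp(\varepsilon^{-c\beta/2})$ for small $\varepsilon$.
\end{proof}

\section{The periodic problem}\label{sec:torus}
On $\mathbb T$ we correct the energy itself to all orders. As in \cite{BD}, a reflection symmetry removes the trivial resonances. Fix $n_0=M+3$. Constants in this section may depend on $\alpha$, $M$ and $N$. By Galilean invariance we may assume that $u$ has mean zero.

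For a tuple $\bl$ of nonzero integers put
\[
\Omega(\bl)=\sum_j\omega(l_j),\qquad Q(\bl)=\prod_j2|l_j| .
\]
Deleting an entry, or replacing two entries by their nonzero sum, does not increase $Q$. Call $\bl$ \emph{paired} if $-\bl$ is a permutation of $\bl$.

\begin{lemma}\label{lemma:dioph}
For almost every $\alpha$ and every $n_0$, all unpaired tuples of length at most $n_0$ satisfy $|\Omega(\bl)|\gtrsim Q(\bl)^{-A}$, where $A=4n_0$.
\end{lemma}

\begin{proof}
As a function of $\gamma\in(0,2)$, we can write $\Omega(\bl)=F(\gamma)=\sum_{i=1}^rc_i\kappa_i^\gamma$ with nonzero integers $c_i$ and integers $1\le\kappa_1<\dots<\kappa_r$. The case $r=1$ is trivial. Otherwise
\[
\Big|\prod_{i\ge2}(\partial_\gamma-\log\kappa_i)F\Big|=|c_1|\kappa_1^\gamma\prod_{i\ge2}\log\frac{\kappa_i}{\kappa_1}\ge Q(\bl)^{-1}.
\]
So at every $\gamma$ some derivative $F^{(j)}$ with $j<r$ has modulus at least $Q(\bl)^{-2}$. By Rolle's theorem each function $F^{(j)}\pm Q(\bl)^{-2}$ has at most $r$ zeros. Thus $(0,2)$ splits into $O(1)$ intervals on each of which one $j$ can be used.

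If $j\ge1$ and $|F^{(j)}|\ge\delta_0$ on an interval, the part of it where $|F|\le\delta\delta_0$ has measure $O(\delta^{1/j})$ \cite{CCW}. Hence the set where $|F|\le Q(\bl)^{-2n_0-2}$ has measure $O(Q(\bl)^{-2})$, which is summable in $\bl$. Each $F$ has finitely many zeros, and the Borel--Cantelli lemma finishes the proof.
\end{proof}

Fix such an $\alpha$. Up to a permutation and an overall sign, a tuple with sum zero has the form
\[
\bk=(\xi,-\xi-p,\bl),\qquad p=\sum_jl_j,
\]
where $\xi>0$ and the moduli are nonincreasing. Note that $|p|\le Q(\bl)$. Put $B=(A+2)/|\alpha|$ and $\Xi(\bl)=C_0Q(\bl)^B$, with $C_0$ large. If $\bl$ is unpaired, then
\begin{equation}\label{eq:complex}
|\xi^\gamma-(\xi+p)^\gamma+\Omega(\bl)|\gtrsim Q(\bl)^{-A}\qquad\text{for }|\xi|\ge\Xi(\bl),\ |\arg\xi|\le\tfrac14 .
\end{equation}
Indeed, $|\xi^\gamma-(\xi+p)^\gamma|\eqsim|p||\xi|^\alpha$. If $\alpha<0$ or $p=0$, this is much smaller than $|\Omega(\bl)|$. Otherwise it is much larger than $Q(\bl)^2\gtrsim|\Omega(\bl)|$. For $\xi\le\Xi(\bl)$ we apply Lemma~\ref{lemma:dioph} to $\bk$ itself. In all cases,
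\begin{equation}\label{eq:divisor}
|\Omega(\bk)|\gtrsim Q(\bl)^{-A(2B+1)}\qquad\text{for unpaired }\bk .
\end{equation}

For a symmetric symbol $\mathfrak m$ let $E_n[\mathfrak m]=\sum_{k_1+\dots+k_n=0}\mathfrak m(\bk)\prod_j\hat u(k_j)$. By \eqref{eq:fourier},
\[
\frac{\mathrm d}{\mathrm dt}E_n[\mathfrak m]=\I E_n[\Omega\mathfrak m]-\I E_{n+1}[\mathcal T\mathfrak m],\qquad\mathcal T\mathfrak m=\frac1{n+1}\sum_{i<j}(k_i+k_j)\,\mathfrak m(\bk^{ij}).
\]
Here $\bk^{ij}$ is obtained by replacing $k_i$ and $k_j$ by their sum, and terms with $k_i+k_j=0$ are omitted. Define $\mathfrak m_2=k_1^{2N}$, and let $\mathfrak m_{n+1}$ be $\mathcal T\mathfrak m_n/\Omega$ on unpaired tuples and $0$ on paired ones.

By induction $\mathfrak m_n$ is real, symmetric and even under $\bk\mapsto-\bk$. So $\mathcal T\mathfrak m_n$ is symmetric and odd, and it vanishes on paired tuples. Consequently $\Omega\mathfrak m_{n+1}=\mathcal T\mathfrak m_n$ everywhere, and
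\begin{equation}\label{eq:periodic energy}
\frac{\mathrm d}{\mathrm dt}\sum_{n=2}^{n_0-1}E_n[\mathfrak m_n]=-\I E_{n_0}[\mathcal T\mathfrak m_{n_0-1}].
\end{equation}
The next lemma says that no derivatives are lost on the two highest frequencies.

\begin{lemma}\label{lemma:symbols}
For $3\le n\le n_0$ one has $|\mathfrak m_n(\bk)|+|\mathcal T\mathfrak m_{n-1}(\bk)|\lesssim\xi^{2N}Q(\bl)^{d_*}$, where $d_*\le CM^3/|\alpha|$ with $C$ absolute.
\end{lemma}

\begin{proof}
Let $d_2=0$ and $d_{n+1}=d_n+n+1+A(2B+1)$. The product $Q$, taken over all but the two largest entries, does not increase when $\bk$ is replaced by $\bk^{ij}$. Induction and \eqref{eq:divisor} therefore give the crude bound
\begin{equation}\label{eq:crude}
|\mathfrak m_n(\bk)|+|\mathcal T\mathfrak m_{n-1}(\bk)|\lesssim\xi^{2N+n}Q(\bl)^{d_n}.
\end{equation}
This suffices for $\xi\le4^n\Xi(\bl)$, with $d_*=d_{n_0}+n_0B$.

For larger $\xi$ write $\mathfrak m_n(\xi;\bl)=\mathfrak m_n(\xi,-\xi-p,\bl)$. We claim that $\mathfrak m_n(\cdot\,;\bl)$ and $\mathcal T\mathfrak m_{n-1}(\cdot\,;\bl)$ are restrictions of functions holomorphic in
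\[
\Gamma_n(\bl)=\{|\xi|>4^n\Xi(\bl),\ |\arg\xi|<2^{-n}\},
\]
and bounded there by $C|\xi|^{2N}Q(\bl)^{d_n}$. This is clear for $\mathfrak m_2$. Assume it for $\mathfrak m_n$, let $\bl$ have $n-1$ entries, and let $\bl^j$ be $\bl$ with $l_j$ deleted. Then
\begin{align*}
(n+1)\mathcal T\mathfrak m_n(\xi;\bl)={}&\sum_j\big((\xi+l_j)\,\mathfrak m_n(\xi+l_j;\bl^j)-(\xi+p-l_j)\,\mathfrak m_n(\xi;\bl^j)\big)\\
&+\sum_{i<j}(l_i+l_j)\,\mathfrak m_n(\xi;\bl^{ij})-p\,\mathfrak m_n(-p,\bl).
\end{align*}
Each $\xi\in\Gamma_{n+1}(\bl)$ is the centre of a disc of radius $c_n|\xi|$ contained in $\Gamma_n(\bl^j)$ and $\Gamma_n(\bl^{ij})$, and $|l_j|\le|\xi|/C_0$. By Cauchy's estimate,
\[
|\xi|\,|\mathfrak m_n(\xi+l_j;\bl^j)-\mathfrak m_n(\xi;\bl^j)|\lesssim|l_j|\,|\xi|^{2N}Q(\bl)^{d_n}.
\]
All other coefficients are $O(Q(\bl))$. The last term does not depend on $\xi$, and \eqref{eq:crude} bounds it by $CQ(\bl)^{2N+n+1+d_n}$. Since $Q(\bl)\le|\xi|$, we get
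\[
|\mathcal T\mathfrak m_n(\xi;\bl)|\lesssim|\xi|^{2N}Q(\bl)^{d_n+n+1}.
\]
For such large $\xi$, the tuple $\bk$ is paired exactly when $\bl$ is. So $\mathfrak m_{n+1}(\cdot\,;\bl)$ either vanishes or is obtained by a division controlled by \eqref{eq:complex}. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
The two largest entries of a tuple with sum zero are comparable. For $N\ge d_*+1$, Lemma~\ref{lemma:symbols} and the Cauchy--Schwarz inequality therefore give
\[
|E_n[\mathfrak m_n]|+|E_n[\mathcal T\mathfrak m_{n-1}]|\lesssim\|u\|_{H^N}^2\Big(\sum_k|k|^{d_*}|\hat u(k)|\Big)^{n-2}\lesssim\|u\|_{H^N}^n .
\]
For small $u$, the energy in \eqref{eq:periodic energy} is thus comparable to $\|u\|_{H^N}^2$, and its derivative is $O(\|u\|_{H^N}^{M+3})$. While $u$ is $O(\varepsilon)$, the energy changes by $O(\varepsilon^3)$ over a time $\varepsilon^{-M}$. The theorem follows by continuity.
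\end{proof}

\end{document}
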